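\documentclass[11pt,a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathscr{R}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IG}{\mathsf{IG}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ol}{\overline}
\newcommand{\mr}{\mathrel}
\newcommand{\AND}{\qquad\text{and}\qquad}
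\newenvironment{thmenumerate}{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]}{\end{enumerate}}

\begin{document}

\title{Maximal subgroups of free projection- and idempotent-generated semigroups over partition monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
East, Gray, Muhammed and Ru\v{s}kuc determined the maximal subgroups of the free projection- and idempotent-generated semigroups over the partition monoid $\P_n$. In rank $0\leq r\leq n-2$ these are $\S_r$ and $\Z\times\S_r$, respectively. We give one short argument that covers both semigroups and all these ranks. It works directly from the defining relations, and needs neither a presentation of the subgroups nor the analogous theorem for transformation monoids. The key fact, proved by a brief induction, is that the partitions of an $n$-set with $r$ labelled blocks form a simply connected poset.
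\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

How much of a semigroup can be recovered from its idempotents? Free idempotent-generated semigroups make this question precise. Let $E=\sfE(S)$ be the set of idempotents of a semigroup $S$, and call $(e,f)\in E\times E$ \emph{basic} if $\{ef,fe\}\cap\{e,f\}\neq\varnothing$. Then $ef\in E$, and one defines
\[
\IG(E):=\bigl\langle g_e\ (e\in E)\mid g_eg_f=g_{ef}\ \text{for basic }(e,f)\bigr\rangle;
\]
see \cite{Na79,Ea85}. Brittenham, Margolis and Meakin \cite{BMM09} found the first non-free maximal subgroup of such a semigroup, and Gray and Ru\v{s}kuc \cite{GR12a} showed that all groups occur. The latter authors also treated the full transformation monoid $\T_n$, obtaining the symmetric group $\S_r$ in rank $r\leq n-2$ \cite{GR12b}.

A \emph{regular $*$-semigroup} has an involution satisfying $(ab)^*=b^*a^*$ and $aa^*a=a$. Here the same question can be asked of the set $P=\sfP(S)$ of \emph{projections}, meaning the elements $p=p^2=p^*$. The corresponding free object was introduced in \cite{EGMR1}, and by \cite[Theorem~7.2]{EGMR1} it may be defined as
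\[
\PG(P):=\bigl\langle g_p\ (p\in P)\mid g_p^2=g_p,\ (g_pg_q)^2=g_pg_q,\ g_pg_qg_p=g_{pqp}\ (p,q\in P)\bigr\rangle.
\]
An idempotent $e$ of $S$ corresponds to $g_e$ in $\IG(E)$, and to $g_{ee^*}g_{e^*e}$ in $\PG(P)$.

Our aim is a short proof of the following two results of East, Gray, Muhammed and Ru\v{s}kuc about the partition monoid $\P_n$.

\begin{thm}[{\cite[Theorem 1.1]{EGMR3}}]\label{thm:PG}
If $e\in\P_n$ is an idempotent of rank $r$, where $0\leq r\leq n-2$, then the corresponding maximal subgroup of $\PG(\sfP(\P_n))$ is isomorphic to $\S_r$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{EGMR3}}]\label{thm:IG}
If $e\in\P_n$ is an idempotent of rank $r$, where $0\leq r\leq n-2$, then the corresponding maximal subgroup of $\IG(\sfE(\P_n))$ is isomorphic to $\Z\times\S_r$.
\end{thm}

The proofs in \cite{EGMR3}, which are the only earlier ones we know of, start from Reidemeister--Schreier presentations of the groups. Suitable spanning trees and many explicit singular squares reduce these to the presentation for $\T_n$ analysed in \cite{GR12b}. Rank $0$ is treated separately in each theorem.

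We work instead inside the semigroups, and treat both at once. The maximal subgroup $G$ has a natural map onto $\S_r$, and we study only its kernel, so that there are no Coxeter or commutation relations to verify. There are three steps.
\begin{itemize}[leftmargin=5mm]
\item The partitions of $\{1,\ldots,n\}$ with $r$ labelled blocks form a simply connected poset $Q$. This lets us choose representatives $\rho_y$ and $\lambda_y$ ($y\in Q$) of the $\L$- and $\R$-classes that are compatible with \emph{every} merging of blocks.
\item With this choice, the relevant products $\rho_y\lambda_x\in G$ depend only on the join $x\vee y$.
\item Splitting a point off a block of the join multiplies this product by an element $t$, which is the same for all points and blocks.
\end{itemize}
It follows that $t$ generates the kernel. Two short calculations then show that $t$ is trivial in $\PG(P)$ and has infinite order in $\IG(E)$.

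Several ingredients come from earlier work. Labelling the blocks amounts to passing to a covering space, as Brittenham, Margolis and Meakin did for matrices in \cite{BMM10}. Lemma~\ref{la:move} expresses Nambooripad's singular squares \cite{Na79}. The connectivity of $Q$ is a low-dimensional form of a theorem of B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS81}; see Remark~\ref{rem:top}. The use of the projections $\id_x$ to merge blocks is taken from \cite{EGMR3}, and the use of the twisted partition monoid to detect $\Z$ from \cite{EGMR2,EGMR3}. We prove everything we need from these sources, and assume only textbook facts about Green's relations and the multiplication of partitions.

Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:Q} deals with the poset $Q$. Section~\ref{sec:common} carries out the three steps above. The two theorems are deduced in Sections~\ref{sec:PG} and~\ref{sec:IG}, and Section~\ref{sec:conc} has some closing remarks.

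\section{Preliminaries}\label{sec:prelim}

\subsection{Green's relations}

In a semigroup $S$ we have $a\mr\L b$ if $S^1a=S^1b$, and $a\mr\R b$ if $aS^1=bS^1$. Further, $\HH=\L\cap\R$ and $\D=\L\vee\R$. We write $L_a$, $R_a$ and $H_a$ for the classes of $a$. The following facts are in \cite[Sections 2.2 and 2.3]{Ho95}.
\begin{enumerate}[label=\textsf{(G\arabic*)},leftmargin=12mm]
\item\label{G1} An idempotent $e$ is a right identity for $L_e$ and a left identity for $R_e$, and $H_e$ is the maximal subgroup containing $e$. Idempotents that are $\D$-related have isomorphic maximal subgroups.
\item\label{G2} If $a\mr\R as$, then $b\mapsto bs$ is a bijection $L_a\to L_{as}$, and $bs\mr\R b$ for all $b\in L_a$. In particular, if $e$ is an idempotent and $e\mr\R s$, then $h\mapsto hs$ is a bijection $H_e\to H_s$.
\item\label{G3} If $L_a\cap R_b$ contains an idempotent, then $ab\in R_a\cap L_b$.
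\end{enumerate}

\subsection{The partition monoid}

Write $[n]=\{1,\ldots,n\}$, and let $\P_{m,n}$ be the set of partitions of $[m]\cup[n]'$. We picture these as graphs with upper row $[m]$ and lower row $[n]'$, whose components are the blocks. To multiply $a\in\P_{l,m}$ by $b\in\P_{m,n}$, identify the lower row of $a$ with the upper row of $b$, and let $ab\in\P_{l,n}$ be the partition induced on the two outer rows. The number of components lying wholly in the middle row is denoted by $\Phi(a,b)$.

This product is associative, with identities $1_n\in\P_n:=\P_{n,n}$; see \cite{Ma94,HR05}. Exchanging the rows gives an involution with $(ab)^*=b^*a^*$ and $aa^*a=a$. The \emph{rank} of a partition is the number of blocks meeting both rows, and the rank of a product is at most that of each factor. The group of units of $\P_r$ is $\S_r$, which is trivial for $r=0$. From now on, $E=\sfE(\P_n)$ and $P=\sfP(\P_n)$.

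\subsection{Lifts}

The next definition collects all that the main argument uses about $\IG(E)$ and $\PG(P)$.

\begin{defn}
A \emph{lift} is a semigroup $T$, with a generating set $\{\ol e: e\in E\}$ and a homomorphism $\pi\colon T\to\P_n$, such that $\pi(\ol e)=e$ for all $e\in E$, and $\ol e\,\ol f=\ol{ef}$ for all basic pairs $(e,f)$.
\end{defn}

Clearly $\IG(E)$ is a lift, with $\ol e=g_e$. To recognise other lifts, suppose $\pi\colon T\to\P_n$ is a homomorphism under which each $e\in E$ has exactly one idempotent preimage $\ol e$. Then the relations for basic pairs all follow from the implications
\begin{equation}\label{eq:order}
ef=e\ \Rightarrow\ \ol e\,\ol f=\ol e \AND fe=e\ \Rightarrow\ \ol f\,\ol e=\ol e \qquad (e,f\in E).
\end{equation}
Indeed, if $\ol e\,\ol f=\ol e$, then $\ol f\,\ol e$ is an idempotent preimage of $fe$, and so equals $\ol{fe}$; and dually.

\begin{lemma}[cf.\ {\cite[Section 7]{EGMR1}}]\label{la:PG}
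The semigroup $\PG(P)$ is a lift, with $\ol e=g_{ee^*}g_{e^*e}$.
\end{lemma}

\begin{proof}
The defining relations hold in $\P_n$ when $g_p$ is read as $p$, which gives $\pi$. They are preserved by reversing words, which gives an involution with $\pi(a^*)=\pi(a)^*$. We claim that
\[
a^*a=g_{\pi(a)^*\pi(a)} \AND aa^*a=a \qquad\text{for all } a\in\PG(P).
\]
This is clear for generators. If it holds for $a$, with $a^*a=g_q$, then it holds for $b=ag_p$, since $b^*b=g_{pqp}$ and $bb^*b=a(g_qg_p)^2=ag_qg_p=b$.

So an idempotent $a$ with $\pi(a)=e$ satisfies $a=aa^*a^*a=\ol e$. Conversely, $\ol e$ is an idempotent and $\pi(\ol e)=ee^*e^*e=e$. Since $\ol p=g_p$ for $p\in P$, these elements generate $\PG(P)$.

Finally, suppose $ef=e$, and put $p=e^*e$ and $q=f^*f$. Then $pq=p=qp$, so $g_p=g_qg_pg_q$. As $g_q=(\ol f)^*\ol f$, we see that $\ol e$ is a left multiple of $\ol f$, whence $\ol e\,\ol f=\ol e$. The involution gives the other half of \eqref{eq:order}.
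\end{proof}

\section{Labelled partitions}\label{sec:Q}

\subsection{Simply connected posets}

A poset $U$ is \emph{connected} if it is non-empty and its comparability graph is connected. A \emph{local system} on $U$ consists of sets $F_y$ ($y\in U$) and bijections $\tau_{y,z}\colon F_y\to F_z$ ($y\leq z$), such that $\tau_{y,z}\circ\tau_{x,y}=\tau_{x,z}$ for $x\leq y\leq z$. A \emph{section} over $V\subseteq U$ is a choice of elements $s(y)\in F_y$ ($y\in V$) with $s(z)=\tau_{y,z}(s(y))$ whenever $y\leq z$ in $V$. Two sections over a connected set are equal as soon as they agree at one point.

We call $U$ \emph{simply connected} if it is connected and, for every local system, every $y\in U$ and every $a\in F_y$, there is a section over $U$ with $s(y)=a$.

\begin{lemma}\label{la:poset}
Let $U$ be a poset.
\begin{thmenumerate}
\item\label{it:retract} Let $V\subseteq U$, and let $z\mapsto z^\circ$ be an order-preserving map $U\to V$ with $z^\circ\leq z$ for all $z$. If $V$ is connected, or simply connected, then so is $U$.
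\item\label{it:glue} Let $U=U_1\cup\cdots\cup U_m$, where $m\geq1$ and each $U_i$ is closed upwards. If all $U_i$ are simply connected, all $U_i\cap U_j$ are connected, and all $U_i\cap U_j\cap U_k$ are non-empty, then $U$ is simply connected.
\end{thmenumerate}
\end{lemma}

\begin{proof}
Connectedness is clear in both parts.

\ref{it:retract} A section $s$ over $V$ gives the section $z\mapsto\tau_{z^\circ,z}(s(z^\circ))$ over $U$. Its value at a given $z$ can be prescribed by choosing $s(z^\circ)$.

\ref{it:glue} Let $a\in F_y$, where $y\in U_1$, say. Take a section $s_1$ over $U_1$ with $s_1(y)=a$. For each $j>1$, take a section $s_j$ over $U_j$ that agrees with $s_1$ at one point, and hence at all points, of $U_1\cap U_j$. Then $s_j$ and $s_k$ agree at a point of $U_1\cap U_j\cap U_k$, and hence on $U_j\cap U_k$. Their union is a section, because any two comparable elements lie in a common $U_j$.
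\end{proof}

\subsection{The posets $Q(m,r)$}

\begin{defn}
Let $Q(m,r)$ be the set of partitions $y$ of $[m]$ in which $r$ distinct blocks $y_1,\ldots,y_r$ carry the labels $1,\ldots,r$. Write $\nu(y)$ for the number of unlabelled blocks. We set $y\leq z$ if every block of $y$ is contained in a block of $z$, and $y_k\subseteq z_k$ for all $k\in[r]$.
\end{defn}

\begin{prop}\label{pr:Q}
The poset $Q(m,r)$ is non-empty if $m\geq r$, connected if $m\geq r+1$, and simply connected if $m\geq r+2$.
\end{prop}

\begin{proof}
The first assertion is obvious, and we prove the others by induction on $r$. The poset $Q(m,0)$ has a least element, so Lemma~\ref{la:poset}\ref{it:retract} applies with $V$ a single point.

Let $r\geq1$. For non-empty $A\subseteq[m]$, put
\[
U_A:=\{z: A\subseteq z_r\} \AND V_A:=\{z: A=z_r\}\cong Q(m-|A|,r-1).
\]
For $z\in U_A$, form $z^\circ\in V_A$ by splitting $z_r$ into the labelled block $A$ and the unlabelled block $z_r\setminus A$, omitting the latter if it is empty. This map is order-preserving, and $z^\circ\leq z$. By induction and Lemma~\ref{la:poset}\ref{it:retract}, the poset $U_A$ is non-empty if $|A|\leq m-r+1$, connected if $|A|\leq m-r$, and simply connected if $|A|\leq m-r-1$.

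The sets $U_{\{i\}}$ are closed upwards and cover $Q(m,r)$, and $U_A\cap U_B=U_{A\cup B}$. If $m\geq r+1$, they are connected and meet pairwise, so $Q(m,r)$ is connected. If $m\geq r+2$, Lemma~\ref{la:poset}\ref{it:glue} applies.
\end{proof}

\begin{rem}\label{rem:top}
Local systems describe covering spaces of the order complex \cite[Section~1]{Qu73}, so our terminology agrees with the topological one. Lemma~\ref{la:poset} consists of special cases of the order homotopy and nerve theorems \cite[Section~10]{Bj95}. For $r\geq1$, the elements of $Q(m,r)$ whose unlabelled blocks are singletons form the face poset of the $r$-fold deleted product of an $(m-1)$-simplex. That complex was shown to be $(m-r-1)$-connected in \cite{BSS81}.
\end{rem}

\subsection{Labelled partitions as diagrams}

For the rest of the paper we fix $0\leq r\leq n-2$, and put $Q:=Q(n,r)$. Draw $y\in Q$ on the lower row $[n]'$, and attach an upper vertex $k$ to the block $y_k$, for each $k\in[r]$. This identifies $Q$ with the set of elements of $\P_{r,n}$ of rank $r$. For $x,y\in Q$ we write
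\[
x\sim y \quad\text{if}\quad yx^*=1_r.
\]
This relation is reflexive and symmetric. The following facts can be read off from the definition of the product.

\begin{enumerate}[label=\textsf{(Q\arabic*)},leftmargin=12mm]
\item\label{Q1} The elements of $\P_n$ of rank $r$ are the products $x^*y$ with $x,y\in Q$. Since $xx^*=yy^*=1_r$, such a product is idempotent precisely when $x\sim y$.
\item\label{Q2} We have $x\sim y$ precisely when the join of the underlying partitions of $x$ and $y$ has $r$ distinct blocks containing $x_1\cup y_1,\ldots,x_r\cup y_r$, respectively. Labelling these blocks gives an element $x\vee y\in Q$, which lies above $x$ and $y$. In particular, $y\leq z$ implies $y\sim z$ and $y\vee z=z$.
\item\label{Q3} (Merging.) Let $\id_x\in P$ have the blocks $B\cup B'$, where $B\subseteq[n]$ runs over the blocks of $x$. If $x\sim y$, then $y\,\id_x=x\vee y$. If $y\leq z$, then $\id_y\,\id_z=\id_z$.
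\item\label{Q4} (Splitting.) For $i\in[n]$, let $d_i\in P$ have the blocks $\{i\}$, $\{i'\}$ and $\{j,j'\}$ for $j\neq i$. Let
\[
W_i:=\{z\in Q: \text{some $j\in[n]\setminus\{i\}$ lies in the same block as $i$}\}.
\]
For $z\in W_i$, the product $zd_i\in Q$ is obtained from $z$ by splitting off $\{i\}$ as a new unlabelled block.
\end{enumerate}

\section{Maximal subgroups of a lift: the common argument}\label{sec:common}

Throughout this section $T$ is an arbitrary lift. For $x\sim y$ we write $[x,y]:=\ol{x^*y}$, which is an idempotent of $T$. The relations for basic pairs give
\begin{equation}\label{eq:RL}
[x,y][x,z]=[x,z] \AND [y,x][z,x]=[y,x] \qquad\text{whenever } y\sim x\sim z.
\end{equation}
Hence $[x,y]\in R(x)\cap L(y)$, where $R(z)$ and $L(z)$ denote the $\R$- and $\L$-classes of $[z,z]$ in $T$.

The opposite semigroup of $T$ is again a lift, with $\ol{e^*}$ in the role of $\ol e$ and $\pi(a)^*$ in that of $\pi(a)$. So each statement has a dual, in which products are reversed and $[x,y]$ becomes $[y,x]$.

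Fix a base point $o\in W_1$, and put
\begin{equation}\label{eq:t}
w:=od_1,\qquad \varepsilon:=[o,o],\qquad G:=H_\varepsilon,\qquad t:=[o,w][w,o].
\end{equation}
For $h\in G$ let $\sigma(h):=o\,\pi(h)\,o^*\in\P_r$. Since $h=\varepsilon h\varepsilon$, we have $\pi(h)=o^*\sigma(h)\,o$. It follows that $\sigma$ is multiplicative, with $\sigma(\varepsilon)=1_r$. Thus $\sigma\colon G\to\S_r$ is a group homomorphism, with kernel
\[
N:=\{h\in G:\pi(h)=o^*o\}.
\]
Our goal is to show that $\sigma$ is onto, and that $N=\langle t\rangle$.

\subsection{Choosing representatives}

\begin{lemma}\label{la:move}
Suppose $x\sim y$, and let $u\in E$ satisfy $xu^*=x$. Then $yu\in Q$ and $x\sim yu$. Right multiplication by $\ol u$ is a bijection $L(y)\to L(yu)$, and
\[
a\mr\R a\,\ol u=a[x,yu] \qquad\text{for all } a\in L(y).
\]
\end{lemma}

\begin{proof}
From $ux^*=x^*$ we get $(yu)x^*=1_r$, so $yu$ has rank $r$ and $x\sim yu$. We also get $u(x^*y)=x^*y$, so $(x^*y,u)$ is basic, and $[x,y]\,\ol u=[x,yu]\mr\R[x,y]$. Now apply \ref{G2}, noting that $a=a[x,y]$.
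\end{proof}

\begin{lemma}\label{la:reps}
There are elements $\rho_y\in R(o)\cap L(y)$ and $\lambda_y\in R(y)\cap L(o)$, for $y\in Q$, such that $\rho_o=\lambda_o=\varepsilon$ and:
\begin{thmenumerate}
\item\label{it:up} $\rho_z=\rho_y[z,z]$ and $\lambda_z=[z,z]\lambda_y$ whenever $y\leq z$;
\item\label{it:down} $\rho_y=\rho_z[z,y]$ and $\lambda_y=[y,z]\lambda_z$ whenever $y\leq z$;
\item\label{it:pi} $\pi(\rho_y)=o^*y$ and $\pi(\lambda_y)=y^*o$ for all $y\in Q$.
\end{thmenumerate}
\end{lemma}

\begin{proof}
By duality it suffices to find the $\rho_y$. For $y\leq z$, Lemma~\ref{la:move} with $x=z$ and $u=\id_z$ gives a bijection
\[
L(y)\to L(z),\qquad a\mapsto a\,\ol{\id_z}=a[z,z].
\]
These bijections form a local system on $Q$, because $\ol{\id_y}\;\ol{\id_z}=\ol{\id_z}$ for $y\leq z$. By Proposition~\ref{pr:Q} there is a section $y\mapsto\rho_y$ with $\rho_o=\varepsilon$. This gives \ref{it:up}, and \ref{it:down} follows from
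\[
\rho_z[z,y]=\rho_y[z,z][z,y]=\rho_y[z,y]=\rho_y.
\]
By \ref{it:up} and \ref{it:down}, the properties $\rho_y\in R(o)$ and $\pi(\rho_y)=o^*y$ pass from $y$ to any element comparable with $y$. They hold at $o$, and hence on all of $Q$.
\end{proof}

We fix such elements, and define
\[
\varphi(z):=\rho_z\lambda_z \qquad\text{for } z\in Q.
\]
By \ref{G3} and Lemma~\ref{la:reps}\ref{it:pi} we have $\varphi(z)\in N$. Also $\varphi(o)=\varepsilon$, and Lemma~\ref{la:reps}\ref{it:down} gives $\varphi(w)=t$. In particular, $t\in N$.

\subsection{Merging blocks}

\begin{lemma}\label{la:join}
Suppose $x\sim y$.
\begin{thmenumerate}
\item\label{it:join} We have $\rho_y\lambda_x=\varphi(x\vee y)$.
\item\label{it:c} If $u\in E$ and $xu^*=x$, then there is a unique $c\in G$ with $\rho_y\,\ol u=c\,\rho_{yu}$, namely
\[
c=\varphi(x\vee y)\,\varphi(x\vee yu)^{-1}.
\]
\end{thmenumerate}
\end{lemma}

\begin{proof}
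If $u\in E$ and $xu^*=x$, then $\ol u\,[x,x]=[x,x]$, and so $\ol u\,\lambda_x=\lambda_x$. We use this in both parts.

\ref{it:join} Put $z=x\vee y$ and $u=\id_x$. By \ref{Q3} we have $xu^*=x$ and $zu^*=z=yu$. Lemma~\ref{la:move}, applied to $z\sim y$, gives $\rho_y\,\ol u=\rho_y[z,z]=\rho_z$. Hence
\[
\rho_y\lambda_x=\rho_y\,\ol u\,\lambda_x=\rho_z\lambda_x=\rho_z[z,z]\lambda_x=\rho_z\lambda_z.
\]

\ref{it:c} By Lemma~\ref{la:move}, the element $\rho_y\,\ol u$ lies in $R(o)\cap L(yu)$, which is the $\HH$-class of $\rho_{yu}$. So $c$ exists and is unique by \ref{G2}. Multiplying on the right by $\lambda_x$ gives $\rho_y\lambda_x=c\,\rho_{yu}\lambda_x$, and we apply \ref{it:join} to both sides.
\end{proof}

\subsection{Splitting blocks}

\begin{lemma}\label{la:split}
We have $\varphi(zd_i)=t\,\varphi(z)$ for all $i\in[n]$ and $z\in W_i$.
\end{lemma}

\begin{proof}
Put $t_i(z):=\varphi(zd_i)\varphi(z)^{-1}$. Suppose $y\leq z$ in $W_i$, and let $x:=zd_i$, so that $xd_i^*=x$. Since $y$ links $i$ to another point of its $z$-block, we have $x\sim y$ and $x\vee y=z$. Since $yd_i\leq x$, we have $x\vee yd_i=zd_i$. Lemma~\ref{la:join}\ref{it:c} now says that $t_i(z)^{-1}$ is the unique $c\in G$ with
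\[
\rho_y\,\ol{d_i}=c\,\rho_{yd_i}.
\]
This equation does not involve $z$, so $t_i(z)=t_i(y)$.

The poset $W_i$ is the union of the sets $W_{ij}$ ($j\neq i$), where $W_{ij}$ consists of the elements with $i$ and $j$ in the same block. Identifying points gives $W_{ij}\cong Q(n-1,r)$, and $W_{ij}\cap W_{ik}\cong Q(n-2,r)$ for $j\neq k$. By Proposition~\ref{pr:Q}, the $W_{ij}$ are connected and meet pairwise. So $W_i$ is connected, and $t_i(z)$ has a constant value $t_i$.

For $i\neq j$, some $z\in Q$ has $\{i,j\}$ as an unlabelled block, because $r\leq n-2$. Then $zd_i=zd_j$, so $t_i=t_j$. The common value is $t_1(o)=\varphi(w)=t$.
\end{proof}

\begin{lemma}\label{la:phi}
We have $\varphi(z)=t^{\nu(z)-\nu(o)}$ for all $z\in Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{la:split}, splitting off a point does not change $\psi(z):=t^{-\nu(z)}\varphi(z)$. Given $y\leq z$, choose one point from each labelled block of $y$. Split off all the other points in turn, skipping any that is already a singleton. This takes $y$ and $z$ to the same element of $Q$, so $\psi(y)=\psi(z)$. Since $Q$ is connected, $\psi$ is constant, with value $\psi(o)=t^{-\nu(o)}$.
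\end{proof}

\subsection{The kernel is cyclic}

\begin{prop}\label{pr:main}
The homomorphism $\sigma\colon G\to\S_r$ is surjective, with kernel $\langle t\rangle$. For every $e\in E$ of rank $r$, the maximal subgroup of $T$ containing $\ol e$ is isomorphic to $G$.
\end{prop}

\begin{proof}
Let $\alpha\in\S_r$, and put $y=\alpha o\in Q$. Then $y^*y=o^*o$, so $L(y)=L(o)$. Hence $\rho_y\in G$, and $\sigma(\rho_y)=oo^*\alpha oo^*=\alpha$. Thus $\sigma$ is surjective.

Next, let $y\in Q$ and $u\in E$ be such that $yu\in Q$. Put $x:=yuu^*$. Then $yx^*=(yu)(yu)^*=1_r$, so $x\in Q$ and $x\sim y$. Also $xu^*=x$. By Lemmas~\ref{la:join}\ref{it:c} and~\ref{la:phi},
\begin{equation}\label{eq:step}
\rho_y\,\ol u\in\langle t\rangle\rho_{yu}.
\end{equation}
Now let $h\in N$, and write $h=\ol{u_1}\cdots\ol{u_k}$ with $u_1,\ldots,u_k\in E$. Then $ou_1\cdots u_k=o\,\pi(h)=o$, so each $ou_1\cdots u_j$ has rank $r$, and lies in $Q$. Using \eqref{eq:step} $k$ times, we obtain
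\[
h=\rho_o\,\ol{u_1}\cdots\ol{u_k}\in\langle t\rangle\rho_o=\langle t\rangle.
\]
As $t\in N$, this proves that $N=\langle t\rangle$.

Finally, if $e\in E$ has rank $r$, then $\ol e=[x,y]$ for some $x\sim y$, by \ref{Q1}. Then $\ol e\mr\L\rho_y\mr\R\varepsilon$, and \ref{G1} applies.
\end{proof}

\section{Maximal subgroups of $\PG(\sfP(\P_n))$}\label{sec:PG}

\begin{proof}[Proof of Theorem~\ref{thm:PG}]
By Lemma~\ref{la:PG} we may take $T=\PG(P)$. Put $p=o^*o$ and $q=w^*w$. Then $[o,w]=g_pg_q$ and $[w,o]=g_qg_p$, and $pqp=p$ because $o\sim w$. Hence
\[
t=g_pg_qg_qg_p=g_{pqp}=g_p=\varepsilon.
\]
The theorem now follows from Proposition~\ref{pr:main}.
\end{proof}

\section{Maximal subgroups of $\IG(\sfE(\P_n))$}\label{sec:IG}

\subsection{The twisted partition monoid}

Following \cite{EGMR2,EGMR3}, we use the monoid $\P_n^\Phi$ defined on $\Z\times\P_n$ by
\[
(i,a)(j,b):=(i+j+\Phi(a,b),\,ab).
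\]
This product is associative, since $\Phi(a,b)+\Phi(ab,c)$ and $\Phi(a,bc)+\Phi(b,c)$ both count the components that miss the outer rows when $a$, $b$ and $c$ are stacked.

\begin{lemma}[cf.\ {\cite[Section 6]{EGMR2}}]\label{la:omega}
There is a map $\omega\colon\IG(E)\to\Z$ such that
\[
\omega(g_e)=-\Phi(e,e) \AND \omega(ab)=\omega(a)+\omega(b)+\Phi(\pi(a),\pi(b))
\]
for all $e\in E$ and $a,b\in\IG(E)$.
\end{lemma}

\begin{proof}
The only idempotent of $\P_n^\Phi$ with second coordinate $e\in E$ is $\hat e:=(-\Phi(e,e),e)$. If $ef=e$, there is a constant $k$ such that $(i,e)\hat f=(i+k,e)$ for all $i$. Since $\hat f$ is idempotent, $2k=k$, and so $\hat e\hat f=\hat e$. Together with the dual argument, this verifies \eqref{eq:order} for the elements $\hat e$. Hence $g_e\mapsto\hat e$ extends to a homomorphism $\IG(E)\to\P_n^\Phi$. Its second coordinate is $\pi$, and we take $\omega$ to be its first.
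\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:IG}]
Take $T=\IG(E)$, and put $k=\nu(o)$. For $v,x,y,z\in Q$ with $x\sim y$, the middle row of the product of $v^*x$ and $y^*z$ is partitioned into the blocks of $x\vee y$. Exactly the labelled ones are attached to the outer rows, so
\begin{equation}\label{eq:Phi}
\Phi(v^*x,\,y^*z)=\nu(x\vee y).
\end{equation}
For $h\in G$, the partition $\pi(h)=o^*\sigma(h)\,o$ has both of the forms $v^*o$ and $o^*z$. So $\Phi(\pi(h),\pi(h'))=k$ for all $h,h'\in G$, and $\delta(h):=\omega(h)+k$ defines a homomorphism $G\to\Z$.

Since $o\vee w=o$ and $\nu(w)=k+1$, equation \eqref{eq:Phi} also gives
\[
\omega([o,w])=\omega([w,o])=-k \AND \Phi(o^*w,\,w^*o)=k+1.
\]
Thus $\omega(t)=1-k$, and $\delta(t)=1$. By Proposition~\ref{pr:main}, $\sigma$ is surjective, and $\delta$ maps $\ker\sigma=\langle t\rangle$ isomorphically onto $\Z$. Therefore $(\delta,\sigma)\colon G\to\Z\times\S_r$ is an isomorphism, and the last part of that proposition completes the proof.
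\end{proof}

\section{Concluding remarks}\label{sec:conc}

The final section of \cite{EGMR3} asks for an explanation of why the idempotents of $\P_n$ encode the twisting $\Phi$. Lemmas~\ref{la:join} and~\ref{la:phi} offer one. They show that in every lift
\[
\rho_y\lambda_x=t^{\,\Phi(y,x^*)-\nu(o)} \qquad\text{whenever } x\sim y,
\]
and their proofs make no use of the twisted monoid. The merging projections force the left-hand side to depend only on $x\vee y$. The splitting projections force each unlabelled block of $x\vee y$ to contribute the same factor. These blocks are exactly the components counted by $\Phi$.

The bound $r\leq n-2$ is needed for the simple connectivity of $Q$, and again in Lemma~\ref{la:split}. Both theorems fail for $r=n-1\geq2$, where the groups are non-trivial and free \cite{EGMR3}.

The corresponding problems for Brauer and Motzkin monoids, raised in \cite{EGMR3}, are not addressed here. Our argument depends on the projections $\id_x$, and those monoids contain none of them apart from the identity.

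\end{document}
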